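# Quantized flag varieties and affine Soergel bimodules over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dodd described equivariant modules over the quantized Grothendieck resolution in terms of affine Soergel bimodules, in characteristic zero. We prove his theorem over $\mathbb Z$, with no prime inverted. As a consequence, the mixed Arkhipov–Bezrukavnikov–Ginzburg equivalence, its Iwahori-equivariant form, and a form with loop rotation hold for every split reductive group over every field.

## 1. Introduction

Let $G\supset B\supset T$ be a split reductive group over $\mathbb Z$ with a Borel subgroup and a maximal torus, and let $N$ be the unipotent radical of $B$. Put
$$\tilde{\mathcal N}=G\times^B(\mathfrak g/\mathfrak b)^*,\qquad \tilde{\mathfrak g}=G\times^B(\mathfrak g/\mathfrak n)^* .$$
Let $\tilde D_\hbar$ be the sheaf of asymptotic differential operators on $G/B$ that quantizes $\tilde{\mathfrak g}$, as in [Do]. Let $\mathrm{Gr}$ be the affine Grassmannian of the complex dual group $\check G$, and $I$ an Iwahori subgroup.

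### 1.1. Previous results

- In characteristic zero, Dodd [Do, §4.6] identified $D^b\mathrm{Mod}^{G\times\mathbb G_m}(\tilde D_\hbar)$ with the homotopy category of a category of singular affine Soergel bimodules. He deduced similar descriptions for $\tilde{\mathfrak g}$ and $\tilde{\mathcal N}$.
- Mautner and Riche [MR2, Theorems 1.2 and 1.4] proved modular versions at $\hbar=0$, namely equivalences as in (2) and (3) below. They assume that $G$ is a product of general linear groups and of simply connected quasi-simple groups for which the characteristic is very good.
- Achar and Rider [AR, Theorem 1.1], together with [MR2], obtain (3) in good characteristic, when the derived group is simply connected and $\mathfrak g$ has a nondegenerate invariant form. In characteristic zero, (3) goes back to [ABG].
- Bezrukavnikov–Riche [BR2] and Losev [Lo] proved ungraded, completed analogues for the Steinberg variety, essentially for characteristic above the Coxeter number.

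To my knowledge, these equivalences were not known in bad characteristic. The version with $\hbar$ was not known over $\mathbb Z$ or in small characteristic.

### 1.2. New results

Except in Theorem 3 and §7.3, we assume with Dodd that the derived group of $G$ is simply connected.

Let $X$ and $Y=\mathfrak t$ be the character and cocharacter lattices. The roots of $B$ are negative, and $\preceq$ is the dominance order on $X$. The group $W_{\rm ext}=X\rtimes W$ acts on $X_{\mathbb R}$, and $\tau_\nu$ is translation by $\nu$. Let $\Sigma$ be the set of reflections in the walls of the alcove
$$\mathfrak A=\{v:0<\beta^\vee(v)<1\text{ for all roots }\beta>0\},$$
and let $\Omega\subset W_{\rm ext}$ be the stabilizer of $\mathfrak A$.

View $Y\oplus\mathbb Z\hbar$ as affine functions on $X_{\mathbb R}$, with $\hbar$ the constant function $1$. Put $R=\mathrm{Sym}_{\mathbb Z}(Y\oplus\mathbb Z\hbar)$, with generators in degree 2. For $s\in\Sigma$, let $a_s=\gamma^\vee+m\hbar$ be the affine coroot that vanishes on the wall of $s$ and is positive on $\mathfrak A$. Put $\partial_s(r)=(r-s(r))/a_s$.

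Let $K$ be a graded $R$-module. Its shifts are given by $K\langle n\rangle^i=K^{n+i}$. For $x\in W_{\rm ext}$, let $x_*K$ be $K$ with $r$ acting as $x^{-1}(r)$. Define $\mathsf B_sK=K\oplus Ku$, with $\deg u=2$ and
$$r(m+m'u)=rm+\bigl(\partial_s(r)m+s(r)m'\bigr)u. \tag{1.1}$$
The functor $\mathsf B_s$ is $R^s$-linear. After inverting 2 it is Soergel's functor $R\otimes_{R^s}-$.

Let $R_0$ be $R$ viewed as an $R\otimes R^W$-module, and put $R_\lambda=\tau_{\lambda*}R_0$. The functors above modify only the action of the first factor, so $x_*R_\lambda\cong R_{x\lambda}$. A *Bott–Samelson module* is one obtained from $R_0$ by shifts and the functors $\mathsf B_s$ ($s\in\Sigma$) and $\omega_*$ ($\omega\in\Omega$). Let $\mathcal M$ be the category of summands of finite sums of these graded $R\otimes R^W$-modules.

**Theorem 1.** *Let $\mathcal D=D^b\mathrm{Mod}^{G\times\mathbb G_m}(\tilde D_\hbar)$ be the derived category of coherent equivariant modules over $\mathbb Z$, and let $\mathcal T\subset\mathcal D$ be the tilting subcategory defined in §4. Whittaker reduction is an equivalence $\mathcal T\simeq\mathcal M$, the graded Hom spaces in $\mathcal M$ are free over $R$, and*
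$$\mathcal D\simeq K^b(\mathcal T)\simeq K^b(\mathcal M).$$

Let $k$ be a commutative noetherian ring of finite global dimension. Let $A$ be a polynomial algebra over $k$ on finitely many generators of degree 2, with a graded homomorphism $R\to A$. Form $\mathcal M_A$ by applying $-\otimes_RA$ to the graded Hom spaces of $\mathcal M$ and then splitting idempotents. In §2 we define the base change $\mathcal D_A$ of $\mathcal D$. For $A=k\otimes R$, $k\otimes R/(\hbar)$ and $k$, it is the left side of (1), (2) and (3) respectively.

**Theorem 2.** *There is an equivalence $\mathcal D_A\simeq K^b(\mathcal M_A)$.*

**Theorem 3.** *For every split reductive group $G$ and every field $k$, there are triangulated equivalences*
$$D^b\mathrm{Mod}^{G\times\mathbb G_m}(\tilde D_{\hbar,k})\simeq K^b\mathrm{Parity}_{I\rtimes\mathbb C^\times}(\mathrm{Gr},k),\tag{1}$$
$$D^b\mathrm{Coh}^{G\times\mathbb G_m}(\tilde{\mathfrak g}_k)\simeq K^b\mathrm{Parity}_{I}(\mathrm{Gr},k),\tag{2}$$
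$$D^b\mathrm{Coh}^{G\times\mathbb G_m}(\tilde{\mathcal N}_k)\simeq K^b\mathrm{Parity}_{(I)}(\mathrm{Gr},k).\tag{3}$$
*They take $\langle1\rangle$ to the cohomological shift of parity complexes. The subscript $(I)$ means constructible along $I$-orbits. The group $\mathbb C^\times$ acts by loop rotation. If the derived group of $G$ is not simply connected, this action is composed with conjugation by the cocharacter $\rho$ of $\check G_{\rm ad}$.*

Dodd's theorem is Theorem 2 for $A=k\otimes R$ with $k$ a field of characteristic zero. In characteristic $p$ the Hom spaces must be computed before reducing, since $R_{p\lambda}$ and $R_0$ agree modulo $p$. We make no claim about the unmixed constructible derived category.

### 1.3. Method

The overall plan is that of Soergel and Dodd. Mutating line bundles is Bezrukavnikov's idea [Be]; see [MR1] for $\tilde{\mathcal N}$ in positive characteristic. The use of torsion-freeness follows [BY, MR2]. Two steps are new.

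- In §4 we obtain the tilting property from a rank one calculation and the shape of Bruhat ideals, without using braid relations. This was suggested by the "window" arguments of [HS].
- In §§5–6 we replace the theory of the Kostant slice, which requires restrictions on the characteristic, by an explicit calculation on $\mathbb P^1_{\mathbb Z}$ and a divisibility argument.

We regard derived categories as stable $\infty$-categories, so natural transformations have cones. We write
$$\mathrm{Ext}^i(E,E')=\bigoplus_n\mathrm{Hom}(E,E'\langle n\rangle[i]),$$
with $\mathrm{Hom}^\bullet=\mathrm{Ext}^0$ and $R\mathrm{Hom}$ the corresponding complex. "Generated" means generated as a thick subcategory stable under $\langle\pm1\rangle$.

## 2. Verma modules

Let $U=U_\hbar(\mathfrak g)$ be the graded $\mathbb Z[\hbar]$-algebra generated by $\mathfrak g$, in degree 2, with relations $xy-yx=\hbar[x,y]$. Let $U^+=U_\hbar(\mathfrak n^+)$, where $\mathfrak n^+$ is the sum of the positive root spaces.

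Let $\Gamma\supseteq B$ be a parabolic subgroup, and let $M$ be a graded $\Gamma$-equivariant $U$-module. Write $d$ for the differential of the $\Gamma$-action and put
$$\delta(x)=\hbar\,d(x)-x\qquad(x\in\mathrm{Lie}\,\Gamma).$$
These operators commute with $U$ and depend $\Gamma$-equivariantly on $x$.

Let $\mathfrak a$ be the Lie algebra of the unipotent radical of a parabolic containing $\Gamma$. The modules with $\delta(\mathfrak a)=0$ form a locally noetherian Grothendieck category $\mathcal O(\Gamma,\mathfrak a)$. The forgetful functor to graded $\Gamma$-modules has the left adjoint
$$\mathsf M_{\mathfrak a}(V)=U\otimes_{U_\hbar(\mathfrak a)}V[\hbar],$$
where $\mathfrak a$ acts on $V[\hbar]$ by $\hbar d$. This adjoint is exact by the PBW theorem. Hence the forgetful functor preserves injectives, and
$$R\mathrm{Hom}(\mathsf M_{\mathfrak a}(V),-)=R\mathrm{Hom}_\Gamma(V,-).\tag{2.1}$$
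Every finitely generated object is a quotient of some $\mathsf M_{\mathfrak a}(V)$ with $V$ a lattice, that is, free of finite rank over $\mathbb Z$.

Put $\mathcal O=\mathcal O(B,\mathfrak n)$ and $\mathsf M=\mathsf M_{\mathfrak n}$. The *Verma modules* are $\mathsf M(\lambda)=\mathsf M(\mathbb Z_\lambda)$ and their shifts. Let $\theta_\nu=-\otimes\mathbb Z_\nu$.

Fix $\varsigma\in X$ with $\alpha^\vee(\varsigma)=1$ for all simple roots $\alpha$. Since $B$ acts trivially on $\mathfrak b/\mathfrak n$, the rule
$$t\mapsto\delta(t)+\hbar\,t(\varsigma)\qquad(t\in Y)\tag{2.2}$$
makes $\mathcal O$ an $R$-linear category. Let $\mathcal O_A$ consist of objects of $\mathcal O$ with a graded $A$-action extending this $R$-action. Let $\mathcal D_A$ be the bounded derived category of its finitely generated objects.

To compare with sheaves, recall from [Do, §2.2.3] that an equivariant $\tilde D_\hbar$-module carries a second action of $U$, linear over the structure sheaf. It is $\hbar$ times the differential of the $G$-action, minus the given action. Each of the two actions determines the other. The second action makes the fibre at the base point a $B$-equivariant $U$-module, and the defining relation of $\tilde D_\hbar$ becomes $\delta(\mathfrak n)=0$. Thus $\mathcal D=\mathcal D_R$, with $\tilde D_\hbar$ corresponding to $\mathsf M(0)$. For $A=k\otimes R/(\hbar)$ or $A=k$ we obtain graded $B$-equivariant modules over $k\otimes\mathrm{Sym}(\mathfrak g/\mathfrak n)$ or $k\otimes\mathrm{Sym}(\mathfrak g/\mathfrak b)$. These are the equivariant sheaves on $\tilde{\mathfrak g}_k$ or $\tilde{\mathcal N}_k$.

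**Lemma 2.1.**

(a) *The objects $\mathsf M(\lambda)\otimes_RA$ generate $\mathcal D_A$. Every finitely generated object of $\mathcal O$ has a finite resolution by objects with finite Verma filtrations.*

(b) *$R\mathrm{Hom}(\mathsf M(\mu),\mathsf M(\lambda))$ is a perfect complex of graded $R$-modules. It vanishes unless $\mu\succeq\lambda$, and it equals $R$ if $\mu=\lambda$.*

(c) *For $E,E'\in\mathcal D$ we have $R\mathrm{Hom}_{\mathcal D_A}(E\otimes^L_RA,E'\otimes^L_RA)=R\mathrm{Hom}(E,E')\otimes^L_RA$.*

*Proof.* (a) The algebra $\Lambda=U^+\otimes_{\mathbb Z[\hbar]}A$ is noetherian of finite global dimension, and $\Lambda^0=k$. For a lattice $V$, the object $\mathsf M(V)\otimes_RA$ is $\Lambda$-free and is filtered by shifts of the $\mathsf M(\lambda)\otimes_RA$. Resolve a given object by such objects.

A high enough syzygy $M$ is $\Lambda$-projective. So $M\cong\Lambda\otimes_k\bar M$, compatibly with degrees and weights, with $\bar M$ finitely generated projective over $k$. Let $\lambda$ be a minimal weight of $\bar M$. Then $N$ acts trivially on the weight space $M_\lambda$. We obtain a morphism $(\mathsf M(\lambda)\otimes_RA)\otimes_k\bar M_\lambda\to M$, which is injective with $\Lambda$-projective cokernel. Induct on the number of weights of $\bar M$. When $k=\mathbb Z$, each $\bar M_\lambda$ is free, so $M$ has a Verma filtration.

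(b) By (2.1), the complex is the weight $\mu$ part of the normalized Hochschild complex $\mathsf M(\lambda)\otimes J^{\otimes\bullet}$, where $J\subset\mathbb Z[N]$ is the augmentation ideal. The weights of $J$ are $\succ0$. Those of $\mathsf M(\lambda)$ are $\succeq\lambda$, with weight spaces free of finite rank over $R$, and of rank one in weight $\lambda$. All assertions follow.

(c) The forgetful functor from $\mathcal O_A$ to graded $B_k$-modules also has an exact left adjoint, with underlying module $\Lambda\otimes_kV$. So the same Hochschild complex proves (c) for Verma modules. Now use (a). ∎

For a finite set $C\subset X$, let $\mathcal D_C$ be the subcategory generated by the $\mathsf M(\lambda)$ with $\lambda\in C$. Write $\mathrm{Ext}_C$ for Ext in $\mathcal D/\mathcal D_C$. Write $E\equiv_CE'$ if $E\cong E'\langle n\rangle$ in this quotient for some $n$.

**Lemma 2.2.** *The subcategory $\mathcal D_C$ is admissible, so that $\mathcal D_C^\perp$ and ${}^\perp\mathcal D_C$ both map equivalently to $\mathcal D/\mathcal D_C$. For $\lambda,\mu\notin C$, the module $\mathrm{Ext}^*_C(\mathsf M(\mu),\mathsf M(\lambda))$ vanishes unless $\mu\succeq\lambda$. For $\mu=\lambda$ it is $R$, in cohomological degree zero.*

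*Proof.* To project $E$ to $\mathcal D_C^\perp$, take successive cones of the evaluation maps $\mathsf M(\nu)\otimes^L_RR\mathrm{Hom}(\mathsf M(\nu),E)\to E$, with $\nu\in C$ in increasing order. This works by Lemma 2.1(b). The other projection is dual.

Let $C_+=\{\nu\in C:\nu\succ\lambda\}$, and let $E$ be the projection of $\mathsf M(\lambda)$ to $\mathcal D_{C_+}^\perp$. For any $\mu\not\succ\lambda$ we have $\mathrm{Ext}^*(\mathsf M(\mu),\mathcal D_{C_+})=0$, and hence
$$\mathrm{Ext}^*(\mathsf M(\mu),E)=\mathrm{Ext}^*(\mathsf M(\mu),\mathsf M(\lambda)).$$
Taking $\mu\in C\setminus C_+$ shows that $E\in\mathcal D_C^\perp$. So the left side computes $\mathrm{Ext}_C^*$, and Lemma 2.1(b) applies. ∎

## 3. Rank one

Fix a simple root $\alpha$ and Chevalley generators $e\in\mathfrak g_\alpha$, $f\in\mathfrak g_{-\alpha}$ with $[e,f]=\alpha^\vee$. Let $P\supset B$ be the corresponding minimal parabolic, and $\mathfrak u$ the Lie algebra of its unipotent radical. We have inclusion and restriction functors
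$$\mathcal O\xrightarrow{\ i_*\ }\mathcal O(B,\mathfrak u)\xleftarrow{\ q^*\ }\mathcal O(P,\mathfrak u).$$
We work in the bounded derived categories of finitely generated objects.

**Adjoints of $i_*$.** On $\mathcal O(B,\mathfrak u)$, put $\sigma M=M\otimes\mathbb Z_{-\alpha}\langle-2\rangle$. Then $\delta(f):\sigma M\to M$ is a morphism, and $\mathcal O$ is the subcategory where it vanishes. The left and right adjoints of $i_*$ are therefore $\mathrm{coker}(\sigma M\to M)$ and $\ker(M\to\sigma^{-1}M)$. By PBW, the sequence
$$0\to\sigma\mathsf M_{\mathfrak u}(V)\to\mathsf M_{\mathfrak u}(V)\to\mathsf M(V)\to0\tag{3.1}$$
is exact. So every object is a quotient of one on which $\delta(f)$ is injective. Extending morphisms along these injections shows that $\delta(f)$ is surjective on injective objects. The derived adjoints thus fit into triangles
$$\sigma\to\mathrm{id}\to i_*i^*,\qquad i_*i^!\to\mathrm{id}\to\sigma^{-1}.\tag{3.2}$$
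Computing on objects where $\delta(f)$ is injective gives $i^!\cong i^*\sigma^{-1}[-1]$.

**Adjoints of $q^*$.** The right adjoint is $\mathrm{Ind}_B^P$. It consists of the functions $\phi:P\to M$ with $\phi(pb)=b^{-1}\phi(p)$, and $x\in\mathfrak g$ acts by
$$(x\phi)(p)=(\mathrm{Ad}_{p^{-1}}x)\,\phi(p).\tag{3.3}$$
Its derived functor $q_*$ is cohomology on $P/B=\mathbb P^1$. For a lattice $V$, the natural map
$$\mathsf M_{\mathfrak u}(R\mathrm{Ind}_B^PV)\to q_*\mathsf M_{\mathfrak u}(V)\tag{3.4}$$
is an isomorphism. Indeed, modulo $\hbar$ it is the tensor identity for the $P$-module $\mathrm{Sym}(\mathfrak g/\mathfrak u)$, and the $\hbar$-adic filtration is finite in each degree. In particular $q_*$ preserves finite generation.

Put $q^!L=q^*L\otimes\mathbb Z_{-\alpha}[1]$. The tensor identity gives $q_*q^*\cong\mathrm{id}$ and $q_*q^!\cong\mathrm{id}$. The second isomorphism induces
$$R\mathrm{Hom}(E,q^!L)\to R\mathrm{Hom}(q_*E,L).$$
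For $E=\mathsf M_{\mathfrak u}(V)$ this is an isomorphism by (2.1), (3.4) and Serre duality on $\mathbb P^1_{\mathbb Z}$. By taking resolutions, it is an isomorphism for all $E$. So $q^!$ is right adjoint to $q_*$.

Put $\pi^*=i^*q^*$, $\pi_*=q_*i_*$ and $\pi^!=i^!q^!\cong\pi^*\langle2\rangle$. Then $\pi^*\dashv\pi_*\dashv\pi^!$, and (3.2) gives
$$\mathrm{cone}(\mathrm{id}\to\pi_*\pi^*)\cong\langle-2\rangle,\qquad\mathrm{fib}(\pi_*\pi^!\to\mathrm{id})\cong\langle2\rangle.\tag{3.5}$$
Define $\Theta_\alpha=\pi^*\pi_*$ and $S_\alpha=\mathrm{fib}(\Theta_\alpha\to\mathrm{id})$. The right adjoint of $\Theta_\alpha$ is $\Theta_\alpha\langle2\rangle$.

**Proposition 3.1.** *The functor $S_\alpha$ is an autoequivalence of $\mathcal D$. There are triangles*
$$S_\alpha\to\Theta_\alpha\to\mathrm{id},\qquad\mathrm{id}\to\Theta_\alpha\langle2\rangle\to S_\alpha^{-1},$$
*and $\Theta_\alpha S_\alpha^{\pm1}\cong\Theta_\alpha\langle\mp2\rangle$.*

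*Proof.* We use a variant of the spanning class argument for spherical twists [Ad]. The right adjoint of $S=S_\alpha$ is $S'=\mathrm{cone}(\mathrm{id}\to\pi^!\pi_*)$. The triangle identities and (3.5) give
$$S\pi^*\cong\pi^*\langle-2\rangle,\qquad S'\pi^*\cong\pi^*\langle2\rangle.$$
If $SE=0$, then $E\cong\pi^*\pi_*E$, so $E\langle-2\rangle\cong SE=0$. Thus $S$ is conservative, and likewise $S'$.

Let $\eta:\mathrm{id}\to S'S$ be the unit. If $E$ lies in the image of $\pi^*$ or the kernel of $\pi_*$, then $S'SE$ is abstractly isomorphic to $E$. So $S\eta_E$ is a split monomorphism between isomorphic objects. Their cohomology objects are noetherian, so $S\eta_E$ is invertible. Hence $\eta_E$ is invertible.

The functor $\mathrm{cone}(\eta)$ has a right adjoint, since $\Theta_\alpha$ does. The values of this adjoint are right orthogonal to the image of $\pi^*$, so they lie in $\ker\pi_*$. They are also right orthogonal to $\ker\pi_*$, so they vanish. Therefore $\eta$ is invertible.

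Thus $S$ is fully faithful with a conservative right adjoint, and is an equivalence. The last assertion follows by taking right adjoints in $S\pi^*\cong\pi^*\langle-2\rangle$. ∎

For a root $\beta$, totally order each string $\lambda+\mathbb Z\beta$ by the value of $|\beta^\vee-\frac12|$. The values of $\beta^\vee$ then occur in the order
$$0,2,-2,4,-4,\dots\qquad\text{or}\qquad1,-1,3,-3,\dots.$$
Call a finite set $C\subset X$ *$\beta$-initial* if it meets each $\beta$-string in an initial segment.

**Lemma 3.2.** *If $C$ is $\alpha$-initial, then $S_\alpha\mathcal D_C=\mathcal D_{s_\alpha C}$. If also $\lambda\notin C$ and $C\cup\{\lambda\}$ is $\alpha$-initial, then $S_\alpha\mathsf M(\lambda)\equiv_{s_\alpha C}\mathsf M(s_\alpha\lambda)$.*

*Proof.* Compare [BR1, §1.11] for $\hbar=0$. Put $V_\lambda=R\mathrm{Ind}_B^P\mathbb Z_\lambda$ and $n=\alpha^\vee(\lambda)$. The cohomology of line bundles on $\mathbb P^1_{\mathbb Z}$ is as follows, with all weight spaces free of rank one.

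- For $n\ge0$, $V_\lambda$ is in degree 0, with weights $\lambda,\lambda-\alpha,\dots,s_\alpha\lambda$.
- For $n=-1$, $V_\lambda=0$.
- For $n\le-2$, $V_\lambda$ is in degree 1, with weights $\lambda+\alpha,\dots,s_\alpha\lambda-\alpha$.

By (3.1) and (3.4) there is a triangle
$$\mathsf M\bigl(\mathrm{fib}(V_\lambda\to\mathbb Z_\lambda)\bigr)\to S_\alpha\mathsf M(\lambda)\to\mathsf M(V_{\lambda-\alpha}[1])\langle-2\rangle .$$
Here $V_\lambda\to\mathbb Z_\lambda$ is evaluation, which is surjective for $n\ge0$. In the cohomology of the two complexes of $B$-modules, the weight $s_\alpha\lambda$ occurs exactly once, in degree zero. It occurs on the left if $n\ge1$ and on the right if $n\le0$. Every other weight is $s_\alpha\mu$ for a predecessor $\mu$ of $\lambda$ in its string.

This proves the second assertion. The first follows by induction on $|C|$. ∎

## 4. Tilting objects

Let $\le$ be the Bruhat order on $X=W_{\rm ext}/W$. It is generated by the relations $\lambda<r\lambda$, where $r$ is an affine reflection and $\lambda$ lies strictly on the same side of its hyperplane as $\mathfrak A$. These are exactly the string orders of §3 for the positive roots. By an *ideal* we mean a finite lower set for $\le$. Thus:

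> Every ideal is $\beta$-initial for every positive root $\beta$.

We also use the following standard facts. The group $\Omega$ preserves $\le$, and the minimal elements form the orbit $\Omega\cdot0$. Any other $\lambda$ has $s\lambda<\lambda$ for some $s\in\Sigma$. If $s\in\Sigma$ and $\lambda\le s\lambda$, then $\{\le s\lambda\}$ and $\{\le s\lambda\}\setminus\{\lambda,s\lambda\}$ are $s$-stable ideals, by the lifting property.

For $x=\tau_\nu w\in W_{\rm ext}$, choose a reduced expression $w=s_{\alpha_r}\cdots s_{\alpha_1}$ and put
$$F_x=\theta_\nu S_{\alpha_r}\cdots S_{\alpha_1}.$$

**Lemma 4.1.** *If $C$ is an ideal, then $F_x\mathcal D_C=\mathcal D_{xC}$. If also $\lambda\notin C$ and $C\cup\{\lambda\}$ is an ideal, then $F_x\mathsf M(\lambda)\equiv_{xC}\mathsf M(x\lambda)$.*

*Proof.* Put $w_j=s_{\alpha_j}\cdots s_{\alpha_1}$. The root $w_{j-1}^{-1}\alpha_j$ is positive. So $w_{j-1}$ carries every ideal to an $\alpha_j$-initial set, and Lemma 3.2 applies at each step. ∎

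Let $\Delta_\lambda$ and $\nabla_\lambda$ be the projections of $\mathsf M(\lambda)$ to the left and right orthogonals of $\mathcal D_{\{<\lambda\}}$. Both lie in $\mathcal D_{\{\le\lambda\}}$, and $\Delta_0=\nabla_0=\mathsf M(0)$.

**Lemma 4.2.** *If $C$ is an ideal not containing $\lambda$, then $\Delta_\lambda\in{}^\perp\mathcal D_C$ and $\nabla_\lambda\in\mathcal D_C^\perp$. Consequently $\mathrm{Ext}^i(\Delta_\mu,\nabla_\lambda)$ is $R$ if $\mu=\lambda$ and $i=0$, and is zero otherwise.*

*Proof.* We may assume $C\supseteq\{<\lambda\}$, and we induct on $|C|$. If the inclusion is strict, choose $\mu$ maximal in $C\setminus\{<\lambda\}$ and put $C'=C\setminus\{\mu\}$. Then $C'$, $C'\cup\{\lambda\}$ and $C'\cup\{\mu\}$ are ideals. By induction,
$$\mathrm{Ext}^*(\mathsf M(\mu),\nabla_\lambda)=\mathrm{Ext}^*_{C'}(\mathsf M(\mu),\mathsf M(\lambda)).$$
Let $w_\circ\in W$ be the longest element. By Lemma 4.1, this group is isomorphic to $\mathrm{Ext}^*_{w_\circ C'}(\mathsf M(w_\circ\mu),\mathsf M(w_\circ\lambda))$. If it were nonzero, Lemma 2.2 would give both $\mu\succeq\lambda$ and $w_\circ\mu\succeq w_\circ\lambda$. This forces $\mu=\lambda$, a contradiction. The argument for $\Delta_\lambda$ is symmetric.

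If $\lambda\ne\mu$, then $\lambda\not\le\mu$ or $\mu\not\le\lambda$, which gives the vanishing of $\mathrm{Ext}^*(\Delta_\mu,\nabla_\lambda)$. The case $\lambda=\mu$ is Lemma 2.2. ∎

Write $E\sim E'$ for isomorphism up to a grading shift. Lemma 4.2 gives a recognition principle. If $C$ is an ideal containing $\{<\lambda\}$ but not $\lambda$, and $E\equiv_C\mathsf M(\lambda)$, then
$$E\in{}^\perp\mathcal D_C\Rightarrow E\sim\Delta_\lambda,\qquad E\in\mathcal D_C^\perp\Rightarrow E\sim\nabla_\lambda.\tag{4.1}$$
In particular $F_\omega\Delta_\lambda\sim\Delta_{\omega\lambda}$ and $F_\omega\nabla_\lambda\sim\nabla_{\omega\lambda}$ for $\omega\in\Omega$.

As in [BM, Do], we define the affine reflection functors by conjugation. For $s\in\Sigma$, choose a simple root $\alpha$ and $x\in W_{\rm ext}$ with $a_s=\alpha^\vee\circ x$, taking $x=1$ if $s\in W$. Such a choice exists: if $a_s=\gamma^\vee+m\hbar$, take $w\in W$ with $w\gamma$ simple and $x=\tau_{m\varsigma}w$. Put
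$$\Theta_s=F_x^{-1}\Theta_\alpha F_x,\qquad S_s=F_x^{-1}S_\alpha F_x.$$
These functors again satisfy Proposition 3.1, and $\Theta_s\dashv\Theta_s\langle2\rangle$.

**Proposition 4.3.** *If $\lambda\le s\lambda$, then $S_s\Delta_\lambda\sim\Delta_{s\lambda}$ and $S_s^{-1}\nabla_\lambda\sim\nabla_{s\lambda}$.*

*Proof.* Put $C=\{\le s\lambda\}\setminus\{\lambda,s\lambda\}$ and $\mu=x\lambda$, so that $\alpha^\vee(\mu)=a_s(\lambda)\ge0$. An ideal meets every root string in an interval, and $x$ preserves this property. So $xC$ and $xC\cup\{\mu,s_\alpha\mu\}$ meet each $\alpha$-string in an $s_\alpha$-stable interval. It follows that $xC$ and $xC\cup\{\mu\}$ are $\alpha$-initial. Lemmas 3.2 and 4.1 give
$$S_s\mathcal D_C=\mathcal D_C,\qquad F_x\mathsf M(\lambda)\equiv_{xC}\mathsf M(\mu),\qquad F_xS_s\mathsf M(\lambda)\equiv_{xC}\mathsf M(s_\alpha\mu).\tag{4.2}$$
In particular $S_s^{\pm1}$ preserve both orthogonals of $\mathcal D_C$.

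If $s\lambda=\lambda$, then $S_s^{\pm1}\mathsf M(\lambda)\equiv_C\mathsf M(\lambda)$, and (4.1) finishes the proof.

Otherwise $s_\alpha\mu\prec\mu$. By (4.2) and Lemma 2.2,
$$\mathrm{Ext}^*_C(S_s\mathsf M(\lambda),\mathsf M(\lambda))=0.$$
Put $C^+=C\cup\{\lambda\}=\{<s\lambda\}$. This vanishing shows that $S_s\Delta_\lambda\in{}^\perp\mathcal D_{C^+}$ and $S_s^{-1}\nabla_\lambda\in\mathcal D_{C^+}^\perp$.

Lemma 4.1 gives $F_x\mathsf M(s\lambda)\equiv_{xC^+}\mathsf M(s_\alpha\mu)$. So $S_s\Delta_\lambda$ and $S_s\nabla_\lambda$ are both $\equiv_{C^+}\mathsf M(s\lambda)$, by (4.2). Since $\nabla_\lambda\in\mathcal D_{C^+}$, the triangles of Proposition 3.1 give
$$S_s^{-1}\nabla_\lambda\equiv_{C^+}\Theta_s\nabla_\lambda\equiv_{C^+}S_s\nabla_\lambda .$$
Now apply (4.1). ∎

Say that $E$ has a *$\nabla$-flag* if it is a finite iterated extension of objects $\nabla_\lambda\langle n\rangle$, and define $\Delta$-flags likewise. A *Bott–Samelson object* is one obtained from $\mathsf M(0)$ by grading shifts and the functors $\Theta_s$ and $F_\omega^{\pm1}$. Let $\mathcal T$ consist of the summands of finite sums of Bott–Samelson objects.

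**Corollary 4.4.** *Bott–Samelson objects have both kinds of flag, and they generate $\mathcal D$. For two of them, $\mathrm{Ext}^i(E,E')$ vanishes for $i\ne0$ and is free of finite rank over $R$ for $i=0$.*

*Proof.* Let $\lambda\le s\lambda$. By Propositions 3.1 and 4.3, $\Theta_s\nabla_\lambda\sim\Theta_s\nabla_{s\lambda}$, and this object is an extension of shifts of $\nabla_{s\lambda}$ and $\nabla_\lambda$. The same holds for $\Delta$. This gives the flags, and Lemma 4.2 gives the statement about Ext.

The subcategory generated by $\mathcal T$ is stable under each $\Theta_s$ and contains $\nabla_\lambda$ for minimal $\lambda$. By the same extensions it contains every $\nabla_\lambda$, hence every $\mathsf M(\lambda)$. ∎

We use the standard tilting theorem in the following form (cf. [Do, §1.5]). Suppose an idempotent complete stable category is the thick closure of a full additive subcategory $\mathcal T$, closed under summands, with $\mathrm{Hom}(\mathcal T,\mathcal T[i])=0$ for $i\ne0$. Then it is equivalent to $K^b(\mathcal T)$. Corollary 4.4 therefore gives
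$$\mathcal D\simeq K^b(\mathcal T).\tag{4.3}$$

## 5. Whittaker reduction

Let $\psi:U^+\to\mathbb Z[\hbar]$ send the simple root vectors to $1$ and the other root vectors to $0$. For a complex $E$ of graded $T$-equivariant $U$-modules, put
$$\kappa^j(E)=H^j\bigl(\mathbb Z[\hbar]_\psi\otimes^L_{U^+}E\bigr),\qquad\kappa=\kappa^0.$$
We use the Kazhdan grading: an element of degree $n$ and weight $\nu$ gets degree $n-2\rho^\vee(\nu)$. This is our form of Kostant–Whittaker reduction [BF, Do].

The algebra $Z=U^G$ acts on the identity functor of $\mathcal O$. By the Harish-Chandra isomorphism and the normalization (2.2), the map $Z\to\mathrm{End}^\bullet\mathsf M(0)=R$ identifies $Z\otimes\mathbb Q$ with $R^W\otimes\mathbb Q$.

So on $\mathcal D$, each $\kappa^j$ takes values in the category of graded $R$-modules $K$ with a commuting action of $R^W$ on $K\otimes\mathbb Q$. This category contains $\mathcal M$ as a full subcategory, because the modules in $\mathcal M$ are torsion-free. The functors $x_*$ and $\mathsf B_s$ act on it. From the definitions,
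$$\kappa^*\mathsf M(0)=\kappa\mathsf M(0)=R_0,\qquad\kappa^j\theta_\nu\cong\tau_{\nu*}\kappa^j\langle2\rho^\vee(\nu)\rangle.\tag{5.1}$$

**Proposition 5.1.** *Let $\alpha$ be a simple root and $s=s_\alpha$. There are natural isomorphisms on $\mathcal D$*
$$\kappa^j\Theta_\alpha\cong\mathsf B_s\kappa^j,\qquad\kappa^jS_\alpha\cong s_*\kappa^j\langle-2\rangle.$$

*Proof.* Represent $E\in\mathcal D$ by a bounded complex of Verma-filtered objects. Its terms are $U^+$-free.

*Step 1: restriction to the open cell.* Parametrize $\mathbb A^1\subset P/B$ by $p=\exp(-ue)$. Restriction of sections gives a natural triangle
$$q_*i_*E\to E[u]\to H^1_\infty(E).$$
Here $H^1_\infty$ is the exact functor of principal parts at $\infty$, applied termwise. The first map commutes with $U$, with $T$ and with the operators $\delta(x)$.

By (3.3), $e$ acts on the fibre at $\infty$ as $\pm f$. On an object of $\mathcal O$, the operator $f=\hbar\,d(f)$ is locally nilpotent. Filtering by pole order, we see that $e$ is locally nilpotent on each term of $H^1_\infty(E)$.

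The groups $\kappa^*$ of such a term are computed by the Chevalley–Eilenberg complex of $\mathfrak n^+[\hbar]$, with bracket $\hbar[\,,]$ and coefficients twisted by $-\psi$. On this complex $e$ acts as $-1$ plus a locally nilpotent operator, hence invertibly. By Cartan's formula it also acts null-homotopically. So $\kappa^*H^1_\infty(E)=0$.

The algebra $U^+$ acts on $E[u]$ through the automorphism $\mathrm{Ad}_{p^{-1}}$ of $U^+[u]$, which preserves $\psi$. Hence, with $K=\kappa^j(E)$,
$$\kappa^j(q_*i_*E)=K[u].$$

*Step 2: the operators $\delta$.* For $x\in\mathrm{Lie}\,P$, write $\mathrm{Ad}_{p^{-1}}x=y+ce$ with $y\in\mathfrak b[u]$ and $c\in\mathbb Z[u]$. Differentiating the action of $P$ gives $d(x)\phi=d(y)\phi+c\,\partial_u\phi$. Therefore
$$\delta(x)\phi=\delta(y)\phi+c\,(\hbar\partial_u-e)\phi,$$
where $d(y)$, $\delta(y)$ and $e$ act on the values of $\phi$. For $t\in Y$ we have
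$$\mathrm{Ad}_{p^{-1}}f=f+u\alpha^\vee-u^2e,\qquad\mathrm{Ad}_{p^{-1}}t=t-t(\alpha)ue.$$
On values, $\delta(f)=0$, and $\delta(\alpha^\vee)$ is the action of $\alpha^\vee-\hbar\in R$. In the coinvariants, $e\phi$ and $\phi$ have the same class. So for $m\in K$,
$$\delta(f)(mu^n)=mu^{n+2}+\bigl(\alpha^\vee-(n+1)\hbar\bigr)m\,u^{n+1},\tag{5.2}$$
$$t\cdot(mu^n)=(tm)u^n+t(\alpha)\bigl(mu^{n+1}-n\hbar\,mu^n\bigr),\tag{5.3}$$
where $t$ acts by (2.2).

*Step 3: the cokernel.* By (5.2), $\delta(f)$ is injective on $K[u]$ for every $j$, with cokernel $K\oplus Ku$. The first triangle of (3.2) identifies this cokernel with $\kappa^j(\Theta_\alpha E)$. In it, $mu^2=(\hbar-\alpha^\vee)mu$. So (5.3) becomes
$$t\cdot m=tm+t(\alpha)mu,\qquad t\cdot(mu)=\bigl(t-t(\alpha)\alpha^\vee\bigr)m\,u.$$
This is (1.1).

The counit $\Theta_\alpha E\to E$ induces evaluation at $u=0$. This map is surjective for every $j$, with kernel $Ku=s_*K\langle-2\rangle$. The second isomorphism follows. ∎

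By (5.1) and Proposition 5.1, $\kappa^jF_x\cong x_*\kappa^j$ up to a fixed grading shift. Conjugating, we see that Proposition 5.1 holds for $\Theta_s$ and $S_s$ for all $s\in\Sigma$. Together with Proposition 4.3, this has two consequences.

- $\kappa^j\nabla_\lambda=0$ for $j\ne0$, and $\kappa\nabla_\lambda\sim R_\lambda$.
- For a Bott–Samelson object $E$, we have $\kappa^jE=0$ for $j\ne0$, and $\kappa E$ is a Bott–Samelson module. It is free over $R$. Every Bott–Samelson module arises in this way.

## 6. Proof of Theorem 1

By Corollary 4.4, (4.3) and §5, it remains to show that
$$\kappa:\mathrm{Hom}^\bullet(E,E')\to\mathrm{Hom}^\bullet(\kappa E,\kappa E')\tag{6.1}$$
is bijective for Bott–Samelson objects $E,E'$.

**Step 1: (6.1) is injective with $R$-torsion cokernel.** The algebra $Z$ acts on $\mathsf M(\lambda)$ through $\chi_\lambda:Z\to R$, where $\chi_\lambda(z)=\tau_\lambda(z)$. These characters are pairwise distinct, as one sees by evaluating them on a positive definite $W$-invariant quadratic form.

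Let $Q$ be the fraction field of $R$. For any $E\in\mathcal D$, the space $Q\otimes_R\kappa^*E$ is finite-dimensional. It is the direct sum of its generalized eigenspaces $\kappa_\lambda E$ for the $\chi_\lambda$, and each $\kappa_\lambda$ is a cohomological functor. Consider the natural map
$$Q\otimes_R\mathrm{Ext}^*(E,E')\to\bigoplus_\lambda\mathrm{Hom}_Q(\kappa_\lambda E,\kappa_\lambda E').$$
For $E=E'=\mathsf M(\lambda)$ it is the identity of $Q$. For $E=\mathsf M(\mu)$ and $E'=\mathsf M(\lambda)$ with $\mu\ne\lambda$, both sides vanish, since $\chi_\lambda(z)-\chi_\mu(z)$ annihilates the Ext groups. By the five lemma it is always bijective.

For Bott–Samelson objects, $\mathrm{Hom}^\bullet(E,E')$ and $\kappa E'$ are $R$-free, and every morphism $\kappa E\to\kappa E'$ preserves generalized eigenspaces. The claim follows.

**Step 2: (6.1) is bijective for $E=\mathsf M(0)$.** We prove this for every $E'$ with a $\nabla$-flag. For $E'=\nabla_0$ the map is the identity of $R$. For $E'=\nabla_\lambda$ with $\lambda\ne0$, both sides vanish. A triangle of objects with $\nabla$-flags gives a short exact sequence on the left of (6.1) and a left exact sequence on the right. A diagram chase and induction on the length of the flag finish this step.

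**Step 3: induction on $E$.** Suppose (6.1) is bijective for a given $E$ and all $E'$. The same then holds for $F_\omega^{\pm1}E$, since $F_\omega$ and $\omega_*$ are equivalences.

It remains to treat $\Theta_sE$. We suppress grading shifts, and write $\eta$ and $\epsilon$ for the unit and counit of $\Theta_s\dashv\Theta_s\langle2\rangle$. Let $g:\kappa\Theta_sE\to\kappa E'$ be homogeneous. By Step 1, $rg=\kappa(g')$ for some morphism $g'$ and some homogeneous $r\ne0$ in $R$. Multiplying by $s(r)$, we may assume $r\in R^s$.

By the induction hypothesis there is $\varphi:E\to\Theta_sE'$ with
$$\kappa(\varphi)=\mathsf B_s(g)\circ\kappa(\eta_E).$$
Since $\mathsf B_s$ is $R^s$-linear, $\kappa(r\varphi)=\kappa(\Theta_s(g')\circ\eta_E)$. By faithfulness, $r\varphi=\Theta_s(g')\circ\eta_E$. By adjunction, $g'=\epsilon_{E'}\circ\Theta_s(r\varphi)$. Applying $\kappa$ and using $R^s$-linearity again,
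$$rg=r\,\kappa\bigl(\epsilon_{E'}\circ\Theta_s(\varphi)\bigr).$$
Since $\kappa E'$ is torsion-free, we may cancel $r$. So $g$ lies in the image of $\kappa$. ∎

## 7. Base change and parity sheaves

### 7.1. Proof of Theorem 2

Consider the objects $E\otimes^L_RA$ with $E\in\mathcal T$. By Lemma 2.1(a) and Corollary 4.4 they generate $\mathcal D_A$. By Lemma 2.1(c) and the freeness in Corollary 4.4, the Ext groups between them are concentrated in degree zero, where they equal $\mathrm{Hom}^\bullet(E,E')\otimes_RA$. By Theorem 1, their summands form a category equivalent to $\mathcal M_A$. The tilting theorem gives $\mathcal D_A\simeq K^b(\mathcal M_A)$. ∎

### 7.2. Theorem 3 for simply connected derived group

Put $\hat T=\check T\times\mathbb C^\times$ and $\hat I=I\rtimes\mathbb C^\times$. Identify $H^*_{\hat T}(\mathrm{pt},\mathbb Z)$ with $R$, taking $\hbar$ to be the tautological character of $\mathbb C^\times$. Choose the direction of loop rotation so that $W_{\rm ext}$ acts on $R$ as in §1, and take $I$ attached to $\mathfrak A$. Let $j_\lambda$ be the inclusion of the $I$-orbit indexed by $\lambda\in X$.

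Let $\mathbb H$ be total equivariant cohomology on $D^b_{\hat I}(\mathrm{Gr},\mathbb Z)$. Both this category and $\mathbb H$ are linear over $R$ and over $H^*_{\check G\times\mathbb C^\times}(\mathrm{pt},\mathbb Z)$. The latter ring is rationally $R^W\otimes\mathbb Q$, and it plays the role of $Z$. The following facts are standard.

**(i)** The objects $j_{\lambda*}\mathbb Z$ generate the category. They satisfy $\mathrm{End}^\bullet(j_{\lambda*}\mathbb Z)=\mathbb H(j_{\lambda*}\mathbb Z)=R_\lambda$, and $\mathrm{Hom}^\bullet(j_{0*}\mathbb Z,j_{\lambda*}\mathbb Z)=0$ for $\lambda\ne0$.

**(ii)** Each $\omega\in\Omega$ acts by an autoequivalence, which $\mathbb H$ intertwines with $\omega_*$.

**(iii)** For $s\in\Sigma$, let $\hat P_s\supset\hat I$ be the minimal parahoric and $p_s:\hat I\backslash\mathrm{Gr}\to\hat P_s\backslash\mathrm{Gr}$ the associated $\mathbb P^1$-bundle. The functor $p_s^*p_{s*}$ has right adjoint $p_s^*p_{s*}[2]$. By Leray–Hirsch,
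$$\mathbb H(p_s^*p_{s*}\mathcal F)=H^*_{\hat T}(\hat P_s/\hat I)\otimes_R\mathbb H(\mathcal F).$$
Restriction to the two fixed points identifies the first factor with the bimodule
$$\{(r_1,r_2)\in R\oplus s_*R:\ r_1-r_2\in a_sR\}.$$
This is $\mathsf B_sR$, through $m+m'u\mapsto(m,m-a_sm')$. Hence $\mathbb H\,p_s^*p_{s*}\cong\mathsf B_s\mathbb H$.

**(iv)** Call the objects obtained from $j_{0*}\mathbb Z$ by the functors in (ii) and (iii) *Bott–Samelson complexes*. Their $*$- and $!$-restrictions to orbits are sums of even shifts of the constant sheaf. This holds over every field [JMW, §4.1], hence over $\mathbb Z$ by universal coefficients. Over a field, every parity complex is a summand of a sum of shifts of Bott–Samelson complexes (loc. cit.).

By (iv), a Bott–Samelson complex is an iterated extension of even shifts of the $j_{\lambda*}\mathbb Z$, and also of the $j_{\lambda!}\mathbb Z$. The associated long exact sequences break into short exact sequences by parity. In particular, the graded Hom spaces between these complexes are $R$-free.

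Steps 1–3 of §6 now apply without change, with $\mathbb H$ in place of $\kappa$ and $j_{\lambda*}\mathbb Z$ in place of both $\mathsf M(\lambda)$ and $\nabla_\lambda$. So $\mathbb H$ is an $R$-linear equivalence from shifts of Bott–Samelson complexes to Bott–Samelson modules.

Let $H\subset\hat T$ be a subtorus, $k$ a field, and $A=H_H^*(\mathrm{pt},k)$. Extend scalars to $k$ and restrict the equivariance to $H$. This changes the graded Hom spaces between Bott–Samelson complexes by $-\otimes_RA$. Indeed, that is clear for $\mathrm{Hom}^\bullet(j_{\mu!}\mathbb Z,j_{\lambda*}\mathbb Z)$, and the general case follows from the short exact sequences above.

By (iv), $\mathcal M_A$ is therefore the category $\mathrm{Parity}_H(\mathrm{Gr},k)$ of $H$-equivariant parity complexes constructible along $I$-orbits. Theorem 2 gives
$$\mathcal D_A\simeq K^b\mathrm{Parity}_H(\mathrm{Gr},k).\tag{7.1}$$
The choices $H=\hat T$, $\check T$ and $1$ give (1), (2) and (3).

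### 7.3. Theorem 3 in general

Write $G=G'/T_0$, where $T_0$ is a split central torus and $G'$ has simply connected derived group. Both sides of (7.1) for $G'$ decompose according to the cosets of the root lattice in $X'$: the left side by weights, and the right side by connected components. The equivalence respects these decompositions, since it does so on Bott–Samelson objects.

Keep only the cosets contained in $X\subset X'$. On the right this selects the affine Grassmannian of $\check G$. On the left it selects the modules on which $T_0$ acts trivially.

By (2.2), such a module is killed by $\mathrm{Lie}\,T_0$ exactly when the elements $y-\hbar\,y(\varsigma)$, for $y\in X_*(T_0)$, act by zero. The common kernel of these characters is
$$H=\check T\times\{(\varsigma(c),c):c\in\mathbb C^\times\}.$$
The cocharacter $\varsigma$ has image $\rho$ in the adjoint group. So this $H$ gives (1), and the subtori $\check T$ and $1$ give (2) and (3). ∎

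## 8. Braid relations

Dodd uses the braid relations as an input. Over $\mathbb Z$ they follow from Theorem 1.

**Corollary 4.** *The functors $\mathsf T_\alpha=S_\alpha^{-1}\langle-1\rangle$ and $\theta_\nu$ define a weak action of the extended affine braid group on $\mathcal D$. That is, the $\mathsf T_\alpha$ satisfy the finite braid relations, $\theta_\nu\theta_{\nu'}\cong\theta_{\nu+\nu'}$, and*
$$\mathsf T_\alpha\theta_\nu\cong\theta_\nu\mathsf T_\alpha\ \text{ if }\alpha^\vee(\nu)=0,\qquad\theta_\nu\cong\mathsf T_\alpha\theta_{\nu-\alpha}\mathsf T_\alpha\ \text{ if }\alpha^\vee(\nu)=1.$$

*Proof.* Write each relation as $\Psi\cong\mathrm{id}$. For the last one, take $\Psi=\theta_{\alpha-\nu}S_\alpha\theta_\nu S_\alpha\langle2\rangle$. By (5.1) and Proposition 5.1, $\kappa\Psi\cong\kappa$.

Moreover $\Psi$ preserves $\mathcal D_C$ for every ideal $C$, and $\Psi\mathsf M(\lambda)\equiv_{\{<\lambda\}}\mathsf M(\lambda)$. For the finite braid relations this is Lemma 4.1, applied to two reduced expressions. For the two displayed relations it follows from Lemma 3.2, because $\tau_\nu$ and $\tau_\nu s_\alpha$, respectively, preserve $\alpha$-initial sets.

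By (4.1), $\Psi$ preserves both kinds of flag. So for $E\in\mathcal T$, the groups $\mathrm{Ext}^i$ between $\Psi E$ and $\mathcal T$ vanish in both directions for $i\ne0$. Represent $\Psi E$ by a complex in $K^b(\mathcal T)$. This vanishing lets us split off the extreme terms of nonzero degree one at a time, so $\Psi E\in\mathcal T$.

Theorem 1 now gives $\Psi|_{\mathcal T}\cong\mathrm{id}$. An exact functor on the stable $\infty$-category $K^b(\mathcal T)$ is determined by its restriction to $\mathcal T$. Hence $\Psi\cong\mathrm{id}$. ∎
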